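\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Pentagon contact representations by area minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Felsner, Schrezenmaier and Steiner showed that every inner triangulation of a $5$-gon has a contact representation with homothetic regular pentagons. Their argument rests on Schramm's Convex Packing Theorem. We give a short direct proof. We require that the polygons of adjacent vertices intersect, allow them to overlap, and minimize the total area of the polygons and of the holes between them. By counting winding numbers, this total is at least the area of the container. By Farkas' lemma and the isoperimetric inequality, its minimum is at most the area of the container. Hence a minimizer has no overlaps. The proof works for arbitrary convex polygons, and it needs neither a fixed point theorem nor a combinatorial encoding of the contacts.
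\end{abstract}

\section{Introduction}

An \emph{inner triangulation of a $5$-gon} is a simple plane graph~$G$ in which an induced cycle $a_1,\dots,a_5$, listed clockwise, bounds the outer face and triangles bound all other faces. A \emph{regular pentagon contact representation} of~$G$ assigns to $a_1,\dots,a_5$ the sides $s_1,\dots,s_5$ of an equiangular pentagon, the \emph{frame}, in clockwise order with~$s_1$ horizontal and on top. To each inner vertex it assigns a regular pentagon inside the frame that has positive size and a horizontal bottom side. Any two of these objects may share at most one point, and the plane graph formed by their contacts has to be~$G$.

\begin{theorem}[Felsner, Schrezenmaier and Steiner~\cite{FSS}]\label{thm:main}
  Every inner triangulation of a $5$-gon has a regular pentagon contact representation.
\end{theorem}

The proof in~\cite{FSS} is a reduction to Schramm's \emph{Convex Packing Theorem}, which generalizes Koebe's theorem on touching discs. Schramm~\cite{Sch90} derives it from his \emph{Monster Packing Theorem}, where a cube of configurations is built along a special depth-first search tree and Brouwer's fixed point theorem is applied. For smooth shapes he later found other proofs, one using a uniqueness theorem and invariance of domain~\cite{Sch91} and one using conformal uniformization~\cite{Sch96}; see the survey~\cite{Rohde}. Another line of work encodes the contacts by a combinatorial structure and the lengths by linear equations. The task is then to find a structure for which the solution is non-negative. For pentagons these structures are the five color forests of~\cite{FSS}. The approach is extended to other polygons in~\cite{FSS2} and in Schrezenmaier's dissertation~\cite{Schrez}.

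Here we obtain the representation from a single minimization problem. The closest earlier method is the construction of square tilings by Schramm~\cite{Sch93} and by Cannon, Floyd and Parry~\cite{CFP}, who minimize the total area of the squares under linear constraints. Unlike squares, pentagons leave holes, and our main idea is to add the area of the holes to the objective. We have not seen this functional before, although variational methods are known for circle packings~\cite{CdV} and for conformal maps onto domains with convex holes of prescribed shapes~\cite{CMS}. Our way of turning multipliers into a second drawing goes back to Maxwell's reciprocal figures~\cite{Maxwell}. Besides standard facts on plane graphs, the only results we quote are Farkas' lemma and the Brunn--Minkowski inequality.

\subsection{From polygon packings to pentagon contact representations}\label{sec:reduction}

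In Sections~\ref{sec:conf} and~\ref{sec:min} we prove the following case of Schramm's theorem from scratch.

\begin{theorem}\label{thm:packing}
  Let $G$ be a simple plane triangulation with at least four vertices and with outer vertices $b_1,b_2,b_3$ in clockwise order. Let $T$ be a triangle, and let $K_{b_1},K_{b_2},K_{b_3}$ be, in clockwise order, the closed half-planes that meet $T$ in exactly one side. For each inner vertex~$v$ let $P_v$ be a convex polygon of positive area. Then the inner vertices can be assigned sets $K_v=c_v+r_vP_v\subseteq T$ with $r_v\ge0$ and pairwise disjoint interiors, such that $K_u\cap K_v\neq\emptyset$ for every edge $uv$ of~$G$.
\end{theorem}

An edge is \emph{inner} if it is not on the outer cycle. The graphs of both theorems have the following property.

\begin{observation}\label{obs:conn}
  The inner vertices induce a connected graph, and every outer vertex has an inner neighbor.
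\end{observation}

Indeed, the outer cycle is induced, so every inner face and every inner edge contains an inner vertex, and any two inner faces can be joined by crossing inner edges only.

We first deduce Theorem~\ref{thm:main}. The two added edges and the treatment of degenerate pentagons follow~\cite{FSS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $Q$ be a regular pentagon with a horizontal top side, and let $g_1,\dots,g_5$ be the lines through its sides, clockwise from the top. The lines $g_1,g_3,g_4$ bound a triangle~$T$. It consists of $Q$ and two corner triangles $P_{a_2}$ and $P_{a_5}$, cut off by $g_2$ and~$g_5$. Put $P_v=-Q$ for all inner vertices of~$G$. Apply Theorem~\ref{thm:packing} to the triangulation $G^+=G+a_1a_3+a_1a_4$ with outer vertices $a_1,a_3,a_4$.

  The set $K_{a_2}$ lies in $T$ and meets $g_1$ and~$g_3$. So it is a corner of~$T$, possibly a single point, cut off by a parallel to~$g_2$. Replace it by the half-plane that is bounded by this parallel and meets $T$ in~$K_{a_2}$. Do the same for~$a_5$. Now $K_{a_1},\dots,K_{a_5}$ are half-planes whose outer normals are those of the five sides of~$-Q$. Sets of adjacent vertices still intersect, and the interior of each pentagon is disjoint from the interiors of all other sets. Call a set $K_v$ \emph{proper} if it is not a single point.

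  \begin{claim}\label{cl:three}
    A point $x$ of a proper pentagon lies in at most one other proper set.
  \end{claim}

  \begin{proof}
    Let $C_1,\dots,C_5$ be the cones at the corners of $-Q$ in cyclic order, translated to have apex~$x$. They have angle $3\pi/5$, and consecutive ones differ by a rotation through $2\pi/5$, so consecutive ones overlap. Near~$x$, every proper pentagon containing $x$ contains one of these cones. Every half-plane $K_{a_i}$ containing $x$ contains two consecutive cones, and the pair is different for different~$i$.

    Say the given pentagon contains $C_1$ near~$x$. Then only $C_3$ and $C_4$ are available for the other sets. Two such sets cannot both be half-planes, so they have disjoint interiors. This is impossible because $C_3$ and $C_4$ overlap.
  \end{proof}

  Suppose that some pentagons are points, and let $S$ be a component of the subgraph induced by their vertices. All of $S$ is represented by one point~$x$. The sets of all neighbors of $S$ are proper and contain~$x$. Since $K_{a_1}\cap K_{a_3}\cap K_{a_4}=\emptyset$, Observation~\ref{obs:conn} shows that $S$ misses an inner vertex of~$G$, and then that $S$ has an inner vertex of $G$ as a neighbor. The triangulation $G^+$ is $3$-connected, so $S$ has at least three neighbors. This contradicts Claim~\ref{cl:three}. Thus all pentagons are proper.

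  Let the frame be the closure of the complement of the five half-planes. It contains all pentagons. Each $K_{a_i}$ is touched by a pentagon, and by Claim~\ref{cl:three} the touching point lies in no other half-plane. Hence the frame is an equiangular pentagon with five sides $s_i\subseteq K_{a_i}$ of positive length. No two sides of $-Q$ are parallel, so any two objects of the representation share at most one point.

  No point lies in three objects. So the contacts form a simple plane graph with clockwise outer cycle $a_1,\dots,a_5$, and this graph contains~$G$. A simple plane graph with $N$ vertices and an outer $5$-cycle has at most $3N-8$ edges. Since $G$ has exactly that many, there are no further contacts. Finally, joining a new vertex to $a_1,\dots,a_5$ turns $G$ into a triangulation. Its embedding is unique up to reflection by Whitney's theorem, so the two embeddings of $G$ agree.
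\end{proof}

\section{Configurations and Their Holes}\label{sec:conf}

From now on $G$, $T$, $K_{b_i}$ and $P_v$ are as in Theorem~\ref{thm:packing}. We translate each $P_v$ so that it contains the origin in its interior. The area of a set $X$ is denoted by~$|X|$.

\begin{definition}
  A \emph{configuration} $K$ is a choice of sets $K_v=c_v+r_vP_v$ with $r_v\ge0$, one for each inner vertex, such that $K_u\cap K_v\ne\emptyset$ for every edge~$uv$. The sets may overlap and may leave~$T$. The three half-planes are the same in all configurations.
\end{definition}

Let $f=uvw$ be an inner face. For each edge of $f$ choose a point in the intersection of the sets of its two ends. Call these points $p_{uv},p_{vw},p_{wu}$, and let $\Delta_f$ be their convex hull. The three sides of $\Delta_f$ lie in $K_u$, $K_v$ and~$K_w$, respectively. The \emph{hole} of $f$ is
\[
  H_f=\Delta_f\setminus(K_u\cup K_v\cup K_w).
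\]
It does not depend on the chosen points: when $p_{uv}$ moves in the convex set $K_u\cap K_v$, the sides of $\Delta_f$ sweep only over points of $K_u\cup K_v\cup K_w$. The \emph{total area} of $K$ is
\[
  E(K)=\sum_{v\text{ inner}}|K_v|+\sum_{f\text{ inner}}|H_f| .
\]

\begin{lemma}\label{lem:cover}
  In every configuration the polygons and the holes cover the interior of~$T$.
\end{lemma}

\begin{proof}
  Choose a point $p_e$ as above for every edge~$e$, using the corners of $T$ for the outer edges. Then the triangle of the outer face is~$T$. For every vertex~$v$, the points $p_e$ of its edges, taken in cyclic order, form a closed polygon in~$K_v$. Each angle of~$G$, between edges $e$ and~$e'$, contributes the segment $p_ep_{e'}$ to one vertex polygon and to one face triangle. With consistent orientations the two copies have opposite directions.

  Let $x$ be an interior point of $T$ that lies in no~$K_v$. The winding numbers of all these polygons and triangles about $x$ sum to zero. The vertex polygons contribute~$0$ and the outer face contributes~$\pm1$. So $x\in\Delta_f$ for some inner face~$f$, and hence $x\in H_f$.
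\end{proof}

\begin{lemma}\label{lem:exists}
  The total area attains a minimum on the set of configurations.
\end{lemma}

\begin{proof}
  Configurations exist, since we may take all polygons to contain~$T$. A bound on $E$ bounds all~$r_v$. By Observation~\ref{obs:conn} the union of the polygons is connected, so its diameter is bounded as well. This union meets all three half-planes, so it stays in a bounded region. With the corners of $T$ chosen for the outer edges, all parameters $c_v,r_v,p_e$ are therefore bounded. The conditions $r_v\ge0$ and $p_{uv}\in K_u\cap K_v$ are closed, and $E$ is continuous in the parameters.
\end{proof}

\subsection{Lengths and areas of curves}

All paths and curves are directed and polygonal, and they may intersect themselves. They are concatenated after suitable translations. For a closed convex set~$C$, a vector~$z$ and a path $\gamma$ with edge vectors $y_1,\dots,y_m$ put
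\[
  \ell_C(z)=\sup_{x\in C}\det(x,z),\qquad \ell_C(\gamma)=\sum_{j}\ell_C(y_j),\qquad \vec\gamma=\sum_j y_j .
\]
Thus $\ell_C(z)$ is the support function of $C$ evaluated at the clockwise rotation of $z$ by a right angle. For $r\ge 0$ we have
\begin{equation}\label{eq:affine}
  \ell_{c+rP}(\gamma)=\det(c,\vec\gamma)+r\,\ell_P(\gamma).
\end{equation}
The \emph{signed area} of a closed curve is $A(\gamma)=\frac12\sum_j\det(x_j,y_j)$, where $x_j$ is any point of the $j$-th edge. If this edge runs along the boundary of $C$ with $C$ on its left, then $\det(x_j,y_j)=\ell_C(y_j)$.

Let $z_1,z_2,z_3$ be the side vectors of $T$ traversed clockwise, so that $K_{b_i}$ is on the left of~$z_i$. By the last remark,
\begin{equation}\label{eq:T}
  \sum_{i=1}^3\ell_{K_{b_i}}(z_i)=-2|T| .
\end{equation}

The next lemma is Wulff's classical isoperimetric inequality. We derive it from the Brunn--Minkowski inequality, which states that $|X+Y|^{1/2}\ge|X|^{1/2}+|Y|^{1/2}$ for non-empty compact sets in the plane; see~\cite{Gardner} for both.

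\begin{lemma}\label{lem:wulff}
  Let $P$ be a convex polygon with the origin in its interior. Every closed curve $\gamma$ satisfies $\ell_P(\gamma)\ge0$ and $4|P|\,A(\gamma)\le\ell_P(\gamma)^2$.
\end{lemma}

\begin{proof}
  Clearly $\ell_P\ge0$. Split $\gamma$ into simple closed curves and segments traversed back and forth. Both $A$ and $\ell_P$ are additive, so it suffices to treat the pieces of positive signed area. Let $\gamma$ be such a piece, that is, the counterclockwise boundary of a simple polygon~$X$. The set $X+tP$ is covered by~$X$, a rectangle of area $t\,\ell_P(y_j)$ on each edge, and a disc of radius $O(t)$ at each corner. Hence
  \[
    |X|+2t\sqrt{|X||P|}\le|X+tP|\le|X|+t\,\ell_P(\gamma)+O(t^2).
  \]
  Letting $t\to0^+$ gives the inequality.
\end{proof}

\begin{lemma}\label{lem:polyhedron}
  The configurations form a polyhedron in the variables $(c_v,r_v)$. It is defined by $r_v\ge0$ and, for each inner edge $uv$, by finitely many inequalities
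  \begin{equation}\label{eq:constraint}
    \ell_{K_u}(z)+\ell_{K_v}(-z)\ge0\qquad(z\in Z_{uv}).
  \end{equation}
  If the edge has an outer end $b_i$, we can take $u=b_i$ and $Z_{uv}=\{z_i\}$.
\end{lemma}

\begin{proof}
  The inequalities are affine by~\eqref{eq:affine}. For $u=b_i$ and $z=z_i$, inequality~\eqref{eq:constraint} says that $K_v$ meets the half-plane. Two polygons intersect if and only if \eqref{eq:constraint} holds for all~$z$. Let $Z_{uv}$ consist of the counterclockwise side vectors of the Minkowski sum $P_u+(-P_v)$. The left side of \eqref{eq:constraint} is linear in $z$ between consecutive vectors of~$Z_{uv}$, so it suffices to test these.
\end{proof}

\subsection{The boundary of a hole}

Let $f=uvw$ be an inner face. We define three \emph{arcs} $\gamma_{f,u},\gamma_{f,v},\gamma_{f,w}$. If $K_u,K_v,K_w$ have a common point, we choose it for all three corners of~$\Delta_f$. Then $H_f$ is empty, and we let the arcs be paths without edges.

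Otherwise we choose $\Delta_f$ with least perimeter. Its corners are not collinear, since the middle one would lie in all three sets. Call $K_u\cap\Delta_f$, $K_v\cap\Delta_f$ and $K_w\cap\Delta_f$ the \emph{caps}. Each cap is convex and contains a side of~$\Delta_f$; it may be equal to that side. The caps of $u$ and $v$ share only the corner~$p_{uv}$, because any other common point could replace $p_{uv}$ and decrease the perimeter. The same holds for the other two pairs.

So $H_f$ is the interior of a simple polygon, bounded by three arcs that join the corners of $\Delta_f$ and run along $\partial K_u$, $\partial K_v$ and $\partial K_w$; see Fig.~\ref{fig:hole} (left). Let $\gamma_{f,v}$ be the arc on $\partial K_v$, directed with $K_v$ on its left, and likewise for $u$ and~$w$. Together the arcs go clockwise around~$H_f$. Therefore, in both cases,
\begin{equation}\label{eq:hole}
  \sum_{v\in f}\ell_{K_v}(\gamma_{f,v})=-2|H_f| .
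\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.25,>=stealth]
  \coordinate (A) at (0,0); \coordinate (B) at (3.2,0); \coordinate (C) at (1.6,2.7);
  \fill[gray!30] (A)--(1.6,.45)--(B)--cycle;
  \fill[gray!30] (B)--(2.1,1.17)--(C)--cycle;
  \fill[gray!30] (C)--(1.05,1.2)--(A)--cycle;
  \draw[dashed] (A)--(B)--(C)--cycle;
  \draw[thick,->] (A)--(1.05,1.2)--(C);
  \draw[thick,->] (C)--(2.1,1.17)--(B);
  \draw[thick,->] (B)--(1.6,.45)--(A);
  \node at (1.58,1) {\footnotesize $H_f$};
  \node at (1.6,-.25) {\footnotesize $K_u$};
  \node at (2.75,1.5) {\footnotesize $K_v$};
  \node at (.45,1.5) {\footnotesize $K_w$};
  \node[right] at (B) {\footnotesize $p_{uv}$};
  \node[above] at (C) {\footnotesize $p_{vw}$};
  \node[left] at (A) {\footnotesize $p_{wu}$};
\end{tikzpicture}
\quad
\begin{tikzpicture}[scale=1.25,>=stealth]
  \draw[gray] (0,0)--(0,2.7)--(2.3,1.35)--(0,0)--(-2.3,1.35)--(0,2.7);
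  \foreach \x/\y in {0/0,0/2.7,2.3/1.35,-2.3/1.35} \fill[gray] (\x,\y) circle (.05);
  \foreach \s in {1,-1}{
    \draw[thick] (\s*.33,1.35)--(\s*.98,1.73)--(\s*.98,.97)--cycle;
    \draw[thick] (\s*.98,1.73)--(\s*1.27,2.23);
    \draw[thick] (\s*.98,.97)--(\s*1.27,.47);}
  \draw[very thick,->] (.98,.97)--(.33,1.35);
  \draw[very thick,->] (.33,1.35)--(-.33,1.35);
  \node[below] at (0,0) {\footnotesize $v$};
  \node[above] at (0,2.7) {\footnotesize $u$};
  \node at (1.5,1.35) {\footnotesize $f$};
  \node at (.5,.9) {\footnotesize $\gamma_{f,v}$};
  \node[fill=white,inner sep=1pt] at (0,1.58) {\footnotesize $\sigma_{vu}$};
\end{tikzpicture}
\caption{Left: A hole with its three caps (gray) and arcs. Right: The graph $M$ (black) from the proof of Theorem~\ref{thm:upper}, near an edge of~$G$ (gray).}
\label{fig:hole}
\end{figure}

\begin{observation}\label{obs:order}
  Concatenating the three arcs of $f$ in either cyclic order gives a closed curve of signed area at least $-|H_f|$.
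\end{observation}

Indeed, the signed area is the total area of the caps plus or minus~$|\Delta_f|$, and $|H_f|$ is $|\Delta_f|$ minus the total area of the caps.

If $K$ and $K'$ are configurations and $0\le t\le1$, then the sets $K^t_v=(1-t)K_v+tK'_v$ form a configuration~$K^t$, with parameters $(1-t)(c_v,r_v)+t(c'_v,r'_v)$. The next lemma says that, to first order, a hole changes only through the motion of its sides.

\begin{lemma}\label{lem:variation}
  Let $H_f$ and $\gamma_{f,v}$ be the hole and the arcs of $f$ in~$K$, and let $H^t_f$ be its hole in~$K^t$. Then, as $t\to0^+$,
  \[
    |H^t_f|\le|H_f|-t\sum_{v\in f}\bigl(\ell_{K'_v}(\gamma_{f,v})-\ell_{K_v}(\gamma_{f,v})\bigr)+O(t^2).
  \]
\end{lemma}

\begin{proof}
  Let $p_e$ be the three points used to define the arcs, and choose any such points $p'_e$ for~$K'$. The points $p^t_e=(1-t)p_e+tp'_e$ are a valid choice for $K^t$, so they span a triangle $\Delta^t_f\supseteq H^t_f$. If the $p_e$ coincide, then $|\Delta^t_f|=O(t^2)$ and we are done.

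  Otherwise consider an edge $s$ of an arc $\gamma_{f,v}$, with edge vector~$y$. Choose $q\in K'_v$ with $\det(q,y)=\ell_{K'_v}(y)$, and put $s^t=(1-t)s+tq\subseteq K^t_v$. The endpoints of $s^t$ are within $O(t)$ of those of~$s$. The line of $s^t$ is the line of~$s$ shifted towards the hole by the signed distance $t\bigl(\ell_{K'_v}(y)-\ell_{K_v}(y)\bigr)/\|y\|$. Join consecutive segments $s^t$ by straight links, passing through $p^t_e$ where one arc ends and the next begins. All links have length~$O(t)$.

  The resulting closed curve consists of three paths, each joining two corners of $\Delta^t_f$ within one of the convex sets~$K^t_v$. So it can be deformed into the boundary of $\Delta^t_f$ without meeting~$H^t_f$, and it winds around every point of~$H^t_f$. On the other hand, outside discs of radius $O(t)$ about the corners of~$H_f$, the region it winds around is just $H_f$ with its sides shifted as described. The area of this region is the right side of the asserted inequality.
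\end{proof}

\section{Configurations of Minimum Area}\label{sec:min}

Lemma~\ref{lem:cover} gives $E(K)\ge|T|$ for all configurations. We now prove the opposite inequality for a minimizer.

\begin{theorem}\label{thm:upper}
  If $K$ minimizes the total area, then $E(K)\le|T|$.
\end{theorem}

\begin{proof}
  Write $E=E(K)$ and let $K'$ be any configuration. For an inner vertex we have $|K^t_v|=|K_v|+2t\,r_v(r'_v-r_v)|P_v|+O(t^2)$. Together with Lemma~\ref{lem:variation} and~\eqref{eq:hole} this gives $E(K^t)\le E+t\,\Phi(K')+O(t^2)$, where
  \[
    \Phi(K')=\sum_{v\text{ inner}}2r_v|P_v|\,r'_v-\sum_{f\text{ inner}}\ \sum_{v\in f}\ell_{K'_v}(\gamma_{f,v})-2E .
  \]
  The function $\Phi$ is affine in the variables $(c'_v,r'_v)$. By minimality it is non-negative on the polyhedron of configurations, and $\Phi(K)=0$ by~\eqref{eq:hole}.

  Farkas' lemma~\cite[Chapter~7]{Schrijver} states that an affine function which is non-negative on a non-empty polyhedron $\{\varphi_1\ge0,\dots,\varphi_k\ge0\}$ is a non-negative combination of $\varphi_1,\dots,\varphi_k$ and the constant~$1$. We apply it to the inequalities of Lemma~\ref{lem:polyhedron}. The constant does not occur because $\Phi(K)=0$. So there are $\rho_v,\mu_{uv,z}\ge0$ with
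  \[
    \Phi(K')=\sum_{v\text{ inner}}\rho_vr'_v+\sum_{uv\text{ inner}}\ \sum_{z\in Z_{uv}}\mu_{uv,z}\bigl(\ell_{K'_u}(z)+\ell_{K'_v}(-z)\bigr).
  \]

  We read the multipliers as lengths. Let $\sigma_{uv}$ be a path with the edge vectors $\mu_{uv,z}\,z$, $z\in Z_{uv}$, in any order, and let $\sigma_{vu}$ be its reverse. For each vertex~$v$, go counterclockwise around $v$ and concatenate the arcs $\gamma_{f,v}$ of its inner faces and the paths $\sigma_{vu}$ of its inner edges. Call the result~$\gamma_v$. For an outer vertex all these pieces have the same direction, so $\gamma_{b_i}$ is a straight segment with vector $\lambda_iz_i$ for some $\lambda_i\ge0$. Equating the two expressions for $\Phi$ gives the following identity of affine functions of the $(c'_v,r'_v)$:
  \begin{equation}\label{eq:key}
    \sum_{v\text{ inner}}\bigl(2r_v|P_v|-\rho_v\bigr)r'_v-2E=\sum_{v\text{ inner}}\ell_{K'_v}(\gamma_v)+\sum_{i=1}^3\lambda_i\,\ell_{K_{b_i}}(z_i).
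  \end{equation}

  \begin{claim}\label{cl:vertex}
    For every inner vertex $v$ the path $\gamma_v$ is closed, and $A(\gamma_v)\le|K_v|$.
  \end{claim}

  \begin{proof}
    Compare coefficients in~\eqref{eq:key}, using~\eqref{eq:affine}. Those of $c'_v$ give $\vec\gamma_v=0$. Those of $r'_v$ give $\ell_{P_v}(\gamma_v)=2r_v|P_v|-\rho_v\le2r_v|P_v|$. Now Lemma~\ref{lem:wulff} yields $A(\gamma_v)\le r_v^2|P_v|=|K_v|$.
  \end{proof}

  \begin{claim}\label{cl:glue}
    The numbers $\lambda_1,\lambda_2,\lambda_3$ have a common value~$\lambda$, and $\lambda^2|T|\le E$.
  \end{claim}

  \begin{proof}
    We define a connected plane graph~$M$; see Fig.~\ref{fig:hole} (right). Into every inner face of $G$ put a small triangle whose corners point to the three edges of the face. For each inner edge of $G$ join the two corners that point to it. The bounded faces of $M$ are the small triangles and one face around each inner vertex of~$G$.

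    Label the side of the small triangle in $f$ that faces~$v$, directed with $v$ on its left, by~$\gamma_{f,v}$. Label the edge of $M$ that crosses $vu$, directed with $v$ on its left, by~$\sigma_{vu}$. Reversing an edge reverses its label.

    Counterclockwise around the face of an inner vertex $v$ we read~$\gamma_v$. By Claim~\ref{cl:vertex} this is a closed curve of signed area at most~$|K_v|$. Counterclockwise around the small triangle in $f$ we read the three reversed arcs of $f$ in some cyclic order. By Observation~\ref{obs:order} this is a closed curve of signed area at most~$|H_f|$.

    Since the labels close up around every bounded face, they close up along every closed walk. So we can map $M$ to the plane, possibly with crossings, such that each edge becomes a translate of its label. The clockwise outer boundary of $M$ becomes a closed curve with edge vectors $\lambda_1z_1,\lambda_2z_2,\lambda_3z_3$. Up to scaling, the only linear relation among the $z_i$ is $z_1+z_2+z_3=0$. Hence the $\lambda_i$ have a common value~$\lambda$, and the counterclockwise outer boundary has signed area~$\lambda^2|T|$. This equals the sum of the signed areas of the bounded faces, because the contributions of all other edges of $M$ cancel. That sum is at most $\sum_v|K_v|+\sum_f|H_f|=E$.
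  \end{proof}

  By~\eqref{eq:T}, the constant terms of~\eqref{eq:key} now give $E=\lambda|T|$. So $E^2=\lambda^2|T|^2\le E\,|T|$ by Claim~\ref{cl:glue}, and $E\le|T|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
  Let $K$ be a configuration of minimum total area, which exists by Lemma~\ref{lem:exists}. The polygons and holes cover the interior of $T$ by Lemma~\ref{lem:cover}, and their areas add up to at most $|T|$ by Theorem~\ref{thm:upper}. So no area is covered twice and none lies outside~$T$. Hence the polygons of positive size lie in $T$ and have pairwise disjoint interiors.

  It remains to place the polygons that are points in~$T$. The three half-planes have no common point, so by Observation~\ref{obs:conn} some polygon has positive size. If $K_v$ is a point, follow a path of inner vertices from $v$ until a polygon of positive size is first reached. That polygon contains~$K_v$, so $K_v\subseteq T$.
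\end{proof}

This also completes the proof of Theorem~\ref{thm:main}.

\section{Concluding remarks}

Properties of pentagons were used only in Section~\ref{sec:reduction}. Moreover, the conclusion of Theorem~\ref{thm:packing} is preserved under Hausdorff limits of the prototypes. So it holds for all compact convex prototypes of positive area, for example discs. Schramm's theorem also allows curved containers, which we have not treated.

The proof of Theorem~\ref{thm:upper} compares $K$ only with nearby configurations. Consequently every local minimum of the total area on the polyhedron of configurations is already a packing. Our argument does not decide whether the algorithm based on five color forests always terminates, as conjectured in~\cite{FSS}. It would be interesting to know whether the total area can be used to measure the progress of that algorithm.

\begin{thebibliography}{99}

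\bibitem{CFP}
James W. Cannon, William J. Floyd, and Walter R. Parry.
\newblock Squaring rectangles: the finite Riemann mapping theorem.
\newblock {\em Contemporary Mathematics}, 169:133--212, 1994.

\bibitem{CdV}
Yves Colin de Verdi\`ere.
\newblock Un principe variationnel pour les empilements de cercles.
\newblock {\em Inventiones Mathematicae}, 104:655--669, 1991.

\bibitem{CMS}
Richard Courant, Bella Manel, and Max Shiffman.
\newblock A general theorem on conformal mapping of multiply connected domains.
\newblock {\em Proc.\ Nat.\ Acad.\ Sci.\ USA}, 26:503--507, 1940.

\bibitem{FSS2}
Stefan Felsner, Hendrik Schrezenmaier, and Raphael Steiner.
\newblock Equiangular polygon contact representations.
\newblock In {\em Proc.\ WG}, 2018.

\bibitem{FSS}
Stefan Felsner, Hendrik Schrezenmaier, and Raphael Steiner.
\newblock Pentagon contact representations.
\newblock {\em Electronic J.\ of Combinatorics}, 25(3):P3.39, 2018. arXiv:2004.05942.

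\bibitem{Gardner}
Richard J. Gardner.
\newblock The Brunn--Minkowski inequality.
\newblock {\em Bull.\ Amer.\ Math.\ Soc.}, 39:355--405, 2002.

\bibitem{Maxwell}
James Clerk Maxwell.
\newblock On reciprocal figures and diagrams of forces.
\newblock {\em Philosophical Magazine}, 27:250--261, 1864.

\bibitem{Rohde}
Steffen Rohde.
\newblock Oded Schramm: from circle packing to SLE.
\newblock arXiv:1007.2007, 2010.

\bibitem{Sch90}
Oded Schramm.
\newblock Combinatorically prescribed packings and applications to conformal and quasiconformal maps.
\newblock Edited version of a 1990 Princeton PhD thesis. arXiv:0709.0710.

\bibitem{Sch91}
Oded Schramm.
\newblock Existence and uniqueness of packings with specified combinatorics.
\newblock {\em Israel J.\ of Mathematics}, 73:321--341, 1991.

\bibitem{Sch93}
Oded Schramm.
\newblock Square tilings with prescribed combinatorics.
\newblock {\em Israel J.\ of Mathematics}, 84:97--118, 1993.

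\bibitem{Sch96}
Oded Schramm.
\newblock Conformal uniformization and packings.
\newblock {\em Israel J.\ of Mathematics}, 93:399--428, 1996.

\bibitem{Schrez}
Hendrik Schrezenmaier.
\newblock {\em Convex Contact Representations of Planar Graphs}.
\newblock Dissertation, Technische Universit\"at Berlin, 2021.

\bibitem{Schrijver}
Alexander Schrijver.
\newblock {\em Theory of Linear and Integer Programming}.
\newblock Wiley, 1986.

\end{thebibliography}

\end{document}
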